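# Call-by-need in linear logic with restricted access: an impossibility theorem and a one-rule repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barenbaum and Bonelli embed call-by-name, call-by-value, call-by-sharing and the Bang calculus in their linear calculus $\lambda^{!\bullet}$. They leave call-by-need open and suspect that it does not embed. We prove that it does not, for broad classes of translations that contain all of theirs. We then add one reduction rule, without changing the logic. The extension is confluent, strongly normalizing when typed, and conservative over $\lambda^{!\bullet}$. It embeds call-by-need soundly and completely, together with the four calculi above.

## 1. Previous results and new results

Barenbaum and Bonelli [BB] split the exponential of linear logic into a sharing modality $!$ and an access modality $\bullet$. Their logic MSCLL is conservative over MELL, and its term calculus $\lambda^{!\bullet}$ is confluent modulo a "flattening" equation. Their main theorems give sound, complete, normal-form-preserving embeddings of call-by-name, call-by-sharing, the Bang calculus and call-by-value. The last is complete up to inverse garbage collection.

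Their stated motivation was call-by-need [AFMOW], which shares more than call-by-sharing. For example, the normal form of $(g\,x\,x)[x/(\lambda w.y)[y/e\,z]]$ contains one copy of $e\,z$ by need and two by sharing. They write that it "does not seem possible" to embed call-by-need, and they show that the obvious modification of their calculus is not confluent.

The best other results I know use different targets. Maraist, Odersky, Turner and Wadler embed call-by-need in an affine calculus [MOTW]. Maraist embeds it soundly and completely in a logic that controls weakening and contraction separately [Mar]. McDermott and Mycroft add a by-need binder to call-by-push-value [MM]. In 2026, Accattoli and Lancelot still describe the linear-logic account of call-by-need as an affine one [AL].

We prove two theorems. The terminology is defined in Section 2.

**Theorem A (impossibility).** Let $T$ translate call-by-need into $\lambda^{!\bullet}$.

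1. If $T$ is let-preserving and sound, there are non-convertible terms $t,n$ with $T(t)\to^*T(n)$. So $T$ is complete neither for reduction nor for conversion.
2. If $T$ is compositional, it cannot be sound, complete and normal-form-preserving.
3. Suppose $T$ is let-preserving, commutes with renamings, and sends simply typable terms to terms that have a normal form. Then the equivalence $t\leftrightarrow^*s\iff T(t)\leftrightarrow^*T(s)$ fails.

All four translations of [BB] are let-preserving and compositional. Theorem A allows untyped target terms, and its counterexamples are simply typable.

**Theorem B (repair).** The extension $\lambda^{!\bullet\star}$ of Section 2 has the same types and provable judgments as $\lambda^{!\bullet}$, and satisfies the following.

1. It is confluent on all terms, with no equation. In particular, so is $\lambda^{!\bullet}$.
2. Reduction preserves types, and typable terms are strongly normalizing.
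3. There is a compositional, type-preserving translation $\lceil\cdot\rceil$ of call-by-need with
$$t\to^*s\iff\lceil t\rceil\to^*\lceil s\rceil,\qquad t\leftrightarrow^*s\iff\lceil t\rceil\leftrightarrow^*\lceil s\rceil .$$
It preserves and reflects normal forms and weak call-by-need evaluation. Each source step takes one or two target steps.
4. It is conservative over $\lambda^{!\bullet}$ for reduction and conversion. So the four embedding theorems of [BB] hold in it unchanged.

Unlike in [MOTW] and [Mar], weakening and contraction are here available for exactly the same formulas.

## 2. Definitions

A *list* is a sequence $L=[x_1/s_1]\cdots[x_k/s_k]$ of explicit substitutions. We write $|L|=k$, $\mathrm{dom}\,L$ for its binders, and $tL$ for $t$ followed by $L$. In $t[x/s]$, the *body* is $t$ and the *argument* is $s$. Plugging into a context is written $C\langle t\rangle$ when it may capture, and $C\langle\!\langle t\rangle\!\rangle$ when it does not. Bound variables are chosen fresh, so enlarging the scope of a list captures nothing. Reduction is closed under all contexts.

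### The source

Terms are $t::=x\mid\lambda x.t\mid t\,s\mid t[x/s]$, and $v$ ranges over abstractions. The call-by-need calculus, exactly as in [BB], has three rules:

$$
\begin{array}{lrcl}
\mathsf{db}&(\lambda x.t)L\;s&\to&t[x/s]L\\
\mathsf{lsv}&C\langle\!\langle x\rangle\!\rangle[x/vL]&\to&C\langle\!\langle v\rangle\!\rangle[x/v]L\\
\mathsf{gc}&t[x/s]&\to&t\qquad(x\notin\mathrm{fv}(t)).
\end{array}
$$

### The targets

With linear variables $a$ and unrestricted variables $u$, the terms of $\lambda^{!\bullet}$ are
$$t::=a\mid u\mid\lambda a.t\mid t\,s\mid\bullet t\mid\mathsf{req}(t)\mid{!t}\mid t[u/s].$$
A term $!t$ is a *box*. The rules are:

$$
\begin{array}{lrcl}
\mathsf{db}&(\lambda a.t)L\;s&\to&t\{a:=s\}L\\
\mathsf{req}&\mathsf{req}((\bullet t)L)&\to&tL\\
\mathsf{ls}&C\langle\!\langle u\rangle\!\rangle[u/(!q)L]&\to&C\langle\!\langle q\rangle\!\rangle[u/!q]L\qquad(q=(\bullet p)L_1)\\
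\mathsf{gc}&t[u/(!s)L]&\to&tL\qquad(u\notin\mathrm{fv}(t)).
\end{array}
$$

Types are $A::=\alpha\mid A\multimap A'\mid\bullet A\mid{!A}$. Judgments $\Delta;\Gamma\vdash t:A$ have an unrestricted context $\Delta$ and a linear context $\Gamma$. Linear variables, abstraction and application have the usual linear rules. The other rules are

$$
\frac{}{\Delta,u{:}A;\cdot\vdash u:\bullet A}\qquad
\frac{\Delta;\Gamma\vdash t:A}{\Delta;\Gamma\vdash\bullet t:\bullet A}\qquad
\frac{\Delta;\Gamma\vdash t:\bullet A}{\Delta;\Gamma\vdash\mathsf{req}(t):A}
$$
$$
\frac{\Delta;\cdot\vdash t:A}{\Delta;\cdot\vdash{!t}:{!A}}\qquad
\frac{\Delta,u{:}A;\Gamma_1\vdash t:A'\quad\Delta;\Gamma_2\vdash s:{!\bullet A}}{\Delta;\Gamma_1,\Gamma_2\vdash t[u/s]:A'} .
$$

We use two results about $\lambda^{!\bullet}$ from [BB, §4 and its appendix].

- *Subject reduction:* reduction preserves typing judgments.
- *Postponement:* $\to_{\mathsf{gc}}\to_R\ \subseteq\ \to_R\to_{\mathsf{gc}}^*$ for $R\in\{\mathsf{db},\mathsf{req},\mathsf{ls}\}$. Hence any reduction can be rearranged so that its $\mathsf{gc}$ steps come last.

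**The extension.** The calculus $\lambda^{!\bullet\star}$ adds a constructor $\star t$, with the same typing rule and the same $\mathsf{req}$ rule as $\bullet t$. A *box list* is a list $B=[u_1/!r_1]\cdots[u_k/!r_k]$, possibly empty. The new rule is

$$
\mathsf{ls}_\star\qquad
C\langle\!\langle u\rangle\!\rangle\big[u/(!((\star p)B))L\big]\ \to\ C\langle\!\langle\star p\rangle\!\rangle[u/!{\star p}]\,B\,L .
$$

Allowing an arbitrary list in place of $B$ gives the non-confluent rule considered in [BB]. Our restriction ensures that whatever leaves a box can still be erased.

### Translations

Source variables serve as unrestricted target variables, and we always assume $\mathrm{fv}(T(t))\subseteq\mathrm{fv}(t)$. As in [BB], $T$ is *sound* if $t\to^*s$ implies $T(t)\to^*T(s)$, and *complete* if the converse holds. It *preserves normal forms* if $T(t)$ is normal whenever $t$ is.

- $T$ is **let-preserving** if for each $s$ and $x\notin\mathrm{fv}(s)$ there is a list $K_{x,s}$ such that $T(t[x/s])=T(t)K_{x,s}$ for all $t$. This list binds $x$, its other binders are fresh, and changing $x$ only renames that binder. It may have any length, contain redexes, and depend arbitrarily on $s$. Nothing is assumed about the other constructors.
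- $T$ is **compositional** if $T(y)=T(x)\{x:=y\}$ and $T(t[x/s])=E_x\langle T(t),T(s)\rangle$ for a fixed context $E_x$. The first hole occurs once, under a binder for $x$. The second occurs any number of times, and there is no other capture. Nothing is assumed about abstractions and applications.
- $T$ **commutes with renamings** if $T(t\rho)=T(t)\rho$ for every substitution $\rho$ of variables for free variables, injective or not.

## 3. Confluence: Theorem B(1) and B(4)

We use inside-out parallel reduction, following Aczel [Acz]. Let $\mapsto$ denote a root step by $\mathsf{db}$, $\mathsf{req}$, $\mathsf{gc}$, or one of two auxiliary rules, in which $u$ need not occur in $t$:

$$
\begin{array}{lrcl}
\mathsf s_\bullet&t[u/(!q)L]&\mapsto&t\{u:=q\}L\qquad(q=(\bullet p)L_1)\\
\mathsf s_\star&t[u/(!((\star p)B))L]&\mapsto&t\{u:=\star p\}BL .
\end{array}
$$

All five rules are closed under substitution. Moreover,
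$$t\mapsto p\quad\text{implies}\quad t\to^*p'\ \text{ and }\ p\to^*_{\mathsf{gc}}p'\ \text{ for some }p'.\tag{1}$$
For the auxiliary rules, substitute the occurrences of $u$ one at a time and then apply $\mathsf{gc}$. This reaches the right-hand side, except for $\mathsf s_\star$ with $u$ unused. In that case both sides of the rule $\mathsf{gc}$-reduce to $tL$.

For a set $R$ of these five rules, define two relations by mutual induction.

- $t\Rightarrow^i_Rt'$ if $t$ and $t'$ are the same variable, or have the same outer constructor and immediate subterms related by $\Rightarrow_R$.
- $t\Rightarrow_Rp$ if $t\Rightarrow_R^it'$ and either $p=t'$ or $t'\mapsto p$ by a rule of $R$.

By induction, $\Rightarrow_R$ is reflexive and creates no free variables. It is also *substitutive*: $t\Rightarrow_Rt'$ and $s\Rightarrow_Rs'$ imply $t\{x:=s\}\Rightarrow_Rt'\{x:=s'\}$, for either kind of variable. Finally, $\to_{\mathsf{gc}}\ \subseteq\ \Rightarrow_{\{\mathsf{gc}\}}\ \subseteq\ \to_{\mathsf{gc}}^*$.

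**Lemma 1.** Suppose $hL\Rightarrow_Rq$. Then $q=(h'\sigma)L'$, where $h\Rightarrow_Rh'$ and $\sigma$ is a substitution with domain in $\mathrm{dom}\,L$, such that
$$r\Rightarrow_Rr'\ \text{ and }\ \mathrm{fv}(r')\cap\mathrm{dom}\,L\subseteq\mathrm{fv}(h')\quad\text{imply}\quad rL\Rightarrow_R(r'\sigma)L' .$$
If $L$ is a box list, so is $L'$.

*Proof.* Induct on $L$; the empty case is immediate. Let $L=L_0[u/s]$. By induction, the internal part of the step yields $(h'\sigma_0)L_0'[u/s']$, and $rL\Rightarrow^i_R(r'\sigma_0)L_0'[u/s']$. If no root step follows, we are done.

Otherwise the root step applies a substitution $\theta$ to the body and replaces $[u/s']$ by a list $J$. Here $\theta$ is the identity or has domain $\{u\}$, and both $\theta$ and $J$ depend only on $s'$ and the rule. Put $\sigma=\sigma_0\theta$ and $L'=(L_0'\theta)J$.

The same root step applies with $r'$ in place of $h'$. Only the side condition of $\mathsf{gc}$ needs checking. A free $u$ in $(r'\sigma_0)L_0'$ lies in $L_0'$, or in $y\sigma_0$ for some $y\in\mathrm{fv}(r')\cap\mathrm{dom}\,L\subseteq\mathrm{fv}(h')$. Either way it would be free in $(h'\sigma_0)L_0'$.

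If $s$ is a box, then $s'$ is a box and $J$ is a box list. This gives the last claim. ∎

**Lemma 2.** Suppose $t\Rightarrow_R^it'$, and $t\mapsto c$ by a rule $\varrho$, not necessarily in $R$.

(a) $t'\mapsto c'$ by $\varrho$, with $c\Rightarrow_Rc'$.

(b) If $\varrho=\mathsf s_\star$, $\mathsf{gc}\in R$, and $t'\mapsto c''$ by $\mathsf{gc}$, then $c\Rightarrow_Rc''$.

*Proof.* We omit the subscript $R$. A parallel step from a term headed by $\lambda$, $\bullet$, $\star$ or $!$ is internal.

For $\mathsf{db}$, let $t=(\lambda a.p)L\;s$. Lemma 1 gives $t'=(\lambda a.p'\sigma)L'\,s'$ with $p\Rightarrow p'$ and $s\Rightarrow s'$. Applying the implication in Lemma 1 to $p\{a:=s\}\Rightarrow p'\{a:=s'\}$ gives $c\Rightarrow(p'\sigma)\{a:=s'\}L'=c'$. The case of $\mathsf{req}$ is the same, using $p\Rightarrow p'$.

In the other cases $t=t_0[u/(!s)L]$. By Lemma 1, $t'=t_0'[u/(!s'\sigma)L']$ with $t_0\Rightarrow t_0'$ and $s\Rightarrow s'$.

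It suffices to treat empty $L$. Indeed, suppose $t_0[u/!s]\mapsto r$ and $t_0'[u/!s']\mapsto r'$ by the required rules, with $r\Rightarrow r'$. Then $\mathrm{fv}(r')\cap\mathrm{dom}\,L\subseteq\mathrm{fv}(s')$, so $c=rL\Rightarrow(r'\sigma)L'$. This is the required reduct of $t'$, because $\sigma$ does not affect $t_0'$.

So let $L$ be empty.

- For $\mathsf{gc}$, use $t_0\Rightarrow t_0'$ and $u\notin\mathrm{fv}(t_0')$.
- For $\mathsf s_\bullet$, Lemma 1 shows that $s'$ again has the form $(\bullet p')L_1'$. Substitutivity concludes.
- For $\mathsf s_\star$, let $s=(\star p)B$. Lemma 1 gives $s'=(\star p'\tau)B'$ with $B'$ a box list. Applying its implication to $t_0\{u:=\star p\}\Rightarrow t_0'\{u:=\star p'\}$ gives $t_0\{u:=\star p\}B\Rightarrow t_0'\{u:=\star p'\tau\}B'$.
- For (b), $u\notin\mathrm{fv}(t_0')$, so $t_0\{u:=\star p\}\Rightarrow t_0'$. No binder of $B$ occurs in $t_0'$. Induction on $B$, with one root $\mathsf{gc}$ step per box, gives $t_0\{u:=\star p\}B\Rightarrow t_0'$. ∎

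**Lemma 3.** If $t\Rightarrow_Rp_1$ and $t\Rightarrow_Sp_2$, then $p_1\Rightarrow_Sq$ and $p_2\Rightarrow_Rq$ for some $q$.

*Proof.* Induct on $t$. Let $t_1,t_2$ be the results of the two internal parts. The induction hypothesis gives $t_3$ with $t_1\Rightarrow_S^it_3$ and $t_2\Rightarrow_R^it_3$.

If neither step ends with a root step, take $q=t_3$. If exactly one does, contract $t_3$ by the same rule and use Lemma 2(a). If both do, Lemma 2(a) gives two root reducts of $t_3$. These coincide unless the rules are $\mathsf{gc}$ and $\mathsf s_\star$. In that case take the $\mathsf{gc}$-reduct and use Lemma 2(b). ∎

**Proof of B(1).** Let $\Rightarrow$ use all five rules. By Lemma 3, both $\Rightarrow$ and $\to_{\mathsf{gc}}$ are confluent. Write $t\rightsquigarrow p$ if $t\to^*p'$ and $p\to^*_{\mathsf{gc}}p'$ for some $p'$.

First, $t\Rightarrow p$ implies $t\rightsquigarrow p$, by induction on $t$. Let $t\Rightarrow^it_1$ be the internal part. By induction $t\to^*t_2$, where $t_1$ reduces to $t_2$ by non-root $\mathsf{gc}$ steps. This settles the case $p=t_1$. If $t_1\mapsto p$, repeated use of Lemma 2(a) with $R=\{\mathsf{gc}\}$ gives $t_2\mapsto p_2$ and $p\to_{\mathsf{gc}}^*p_2$. Now apply (1).

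Second, $t\Rightarrow^*p$ implies $t\rightsquigarrow p$, by induction on the length. Suppose $t\to^*p_0'$, $p_0\to_{\mathsf{gc}}^*p_0'$ and $p_0\Rightarrow p$. Lemma 3 gives $p_1$ with $p_0'\Rightarrow p_1$ and $p\to^*_{\mathsf{gc}}p_1$. The first claim gives $p_0'\rightsquigarrow p_1$, so $t\rightsquigarrow p$.

Now let $t_1\leftrightarrow^*t_2$. The two sides of an $\mathsf{ls}$ or $\mathsf{ls}_\star$ step have a common reduct by $\mathsf s_\bullet$ or $\mathsf s_\star$. So $t_1,t_2$ are $\Rightarrow$-convertible and have a common $\Rightarrow^*$-reduct $p$. Each $t_i$ reduces to a $\mathsf{gc}$-reduct of $p$, and these two reducts are joinable. ∎

**Proof of B(4).** Terms without $\star$ are closed under reduction, and their steps are exactly those of $\lambda^{!\bullet}$. So confluence restricts to $\lambda^{!\bullet}$, and it also gives conservativity for conversion. ∎

## 4. Types: Theorem B(2)

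**Subject reduction.** Replacing $\star$ by $\bullet$ preserves and reflects typing. It maps every step other than $\mathsf{ls}_\star$ to a step of $\lambda^{!\bullet}$, so only $\mathsf{ls}_\star$ needs checking.

Suppose $\Delta,u{:}A;\Gamma_1\vdash C\langle\!\langle u\rangle\!\rangle:A'$ and $\Delta;\Gamma_2\vdash(!((\star p)B))L:{!\bullet A}$. A box has an empty linear context. By inversion, the arguments of $L$ consume all of $\Gamma_2$, those of $B$ consume nothing, and
$$\Delta,\Delta_L,\Delta_B;\cdot\vdash\star p:\bullet A,$$
where $\Delta_L$ and $\Delta_B$ declare the binders of the two lists. The displayed occurrence of $u$ also has type $\bullet A$ and an empty linear context. After weakening the unrestricted contexts, replace it by $\star p$. Then apply the typing rule for explicit substitutions to $[u/!{\star p}]$, $B$ and $L$.

**Strong normalization.** We use Gandy's strictly monotone functionals [Gan]. Put $\mathcal D_\alpha=\mathbb N$ and $\mathcal D_{!A}=\mathcal D_{\bullet A}=\mathcal D_A$. Let $\mathcal D_{A\multimap A'}$ consist of the functions $\mathcal D_A\to\mathcal D_{A'}$ that preserve both $\le$ and $<$. On functions, $\le$, $<$ and addition of a natural number are defined pointwise.

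Define $o_A\in\mathcal D_A$ and $\|\cdot\|:\mathcal D_A\to\mathbb N$ by
$$o_\alpha=0,\qquad\|n\|=n,\qquad o_{A\multimap A'}(d)=o_{A'}+\|d\|,\qquad\|f\|=\|f(o_A)\|,$$
ignoring modalities. By induction on types, $\|\cdot\|$ preserves $\le$ and $<$, and $\|d+n\|=\|d\|+n$.

Annotate variables with their types and interpret terms in an environment $\eta$:

$$
\begin{gathered}
[\![x]\!]\eta=\eta(x),\qquad[\![\lambda a.t]\!]\eta=\big(d\mapsto[\![t]\!]\eta[a:=d]\big),\qquad[\![t\,s]\!]\eta=([\![t]\!]\eta)([\![s]\!]\eta)+1,\\
[\![\bullet t]\!]=[\![\star t]\!]=[\![!t]\!]=[\![t]\!],\qquad[\![\mathsf{req}(t)]\!]\eta=[\![t]\!]\eta+1,\\
[\![t[u/s]]\!]\eta=[\![t]\!]\eta[u:=d+1]+\|d\|+1,\quad\text{where }d=[\![s]\!]\eta .
\end{gathered}
$$

By induction, this is well defined, monotone in $\eta$, and strictly monotone in each variable that occurs free. The abstraction case uses the fact that a linear variable occurs in its scope. The interpretation commutes with substitution, and each constructor is strictly monotone in each immediate subterm. It therefore suffices to show that root steps decrease it.

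For each list $L$ there are an extension $\eta_L$ of $\eta$ and a number $c_L$ with $[\![tL]\!]\eta=[\![t]\!]\eta_L+c_L$ for all $t$. Hence $\mathsf{db}$ and $\mathsf{req}$ decrease the interpretation by $1$, and $\mathsf{gc}$ decreases it by $\|[\![s]\!]\eta_L\|+1$.

Both substitution rules have the form $C\langle\!\langle u\rangle\!\rangle[u/r]\to C\langle\!\langle q\rangle\!\rangle[u/!q]J$, where $[\![r]\!]\eta=d+c_J$ and $d=[\![q]\!]\eta_J$. For a fresh $u'$, let $\Phi(d_1,d_2)=[\![C\langle\!\langle u'\rangle\!\rangle]\!]\eta[u:=d_1,u':=d_2]$. The two sides denote
$$\Phi(d+c_J+1,\ d+c_J+1)+\|d\|+c_J+1\quad\text{and}\quad\Phi(d+1,\ d)+\|d\|+1+c_J .$$
The second is smaller, because $u'$ occurs. So the natural number $\|[\![t]\!]\eta\|$ decreases at every step. ∎

## 5. The embedding: Theorem B(3)

Take the call-by-sharing translation of [BB], with $\star$ in place of $\bullet$:
$$\lceil x\rceil=x,\qquad\lceil\lambda x.t\rceil=\star\lambda a.(\lceil t\rceil[x/a]),\qquad\lceil t\,s\rceil=\mathsf{req}(\lceil t\rceil)\,!\lceil s\rceil,\qquad\lceil t[x/s]\rceil=\lceil t\rceil[x/!\lceil s\rceil].$$
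On types, $\lceil\alpha\rceil=\alpha$ and $\lceil A\to A'\rceil={!\bullet}\lceil A\rceil\multimap\bullet\lceil A'\rceil$. By induction on derivations, $\Gamma\vdash t:A$ implies $\lceil\Gamma\rceil;\cdot\vdash\lceil t\rceil:\bullet\lceil A\rceil$. **Every translated list is a box list.**

As in [BB], we describe all reducts of translated terms. A *marked term* is a source term in which some $\mathsf{db}$-redexes are marked. Translate a marked redex $(\lambda x.t)L\;s$ as $(\lambda a.(\lceil t\rceil[x/a]))\lceil L\rceil\;!\lceil s\rceil$. The extended translation is injective and preserves occurrences of source variables.

For a marked term $P$, the steps from $\lceil P\rceil$ are exactly the following.

- Each $\mathsf{req}$ belongs to an unmarked application. It is a redex exactly when that application is a source $\mathsf{db}$-redex. Contracting it marks the redex.
- A target application is a redex exactly when it is marked. Contracting it performs the source $\mathsf{db}$ step.
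- A substitution $[x/a]$ is never a redex. A substitution $[x/!\lceil s\rceil]$ is a $\mathsf{gc}$-redex exactly when $x$ is unused. Contracting it performs the source $\mathsf{gc}$ step.
- There is no $\mathsf{ls}$-redex. The term $\lceil s\rceil$ has the form $(\star p)B$ exactly when $s=vL$, and then $\star p=\lceil v\rceil$ and $B=\lceil L\rceil$. So $\mathsf{ls}_\star$ steps are exactly source $\mathsf{lsv}$ steps.

Surviving marked applications remain $\mathsf{db}$-redexes, so each reduct is again the translation of a marked term.

Thus each source step is simulated by one or two target steps. Conversely, erasing marks turns each target step into at most one source step. This proves the equivalence for $\to^*$. The same case list shows that an unmarked $t$ is normal exactly when $\lceil t\rceil$ is.

If $t\leftrightarrow^*s$, then $\lceil t\rceil\leftrightarrow^*\lceil s\rceil$. If $\lceil t\rceil\leftrightarrow^*\lceil s\rceil$, then B(1) gives a common reduct $\lceil P\rceil$, and erasing marks gives a common reduct of $t$ and $s$. This proves the equivalence for conversion. It also shows that the source calculus is confluent, which we use in Section 6.

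**Weak evaluation.** Consider the call-by-need evaluation contexts of [ABM] and the following target contexts:
$$\mathcal N::=\square\mid\mathcal N\,t\mid\mathcal N[x/t]\mid\mathcal N\langle\!\langle x\rangle\!\rangle[x/\mathcal N],$$
$$\mathcal W::=\square\mid\mathcal W\,t\mid\mathsf{req}(\mathcal W)\mid\mathcal W[u/t]\mid t[u/\mathcal W]\mid\mathcal W\langle\!\langle u\rangle\!\rangle[u/!\mathcal W].$$
An *evaluation step* is a non-$\mathsf{gc}$ step in such a context. For a substitution rule, its context $C$ must also be an evaluation context.

A variable, application or explicit substitution of $P$ is in an $\mathcal N$-position exactly when its image is in a $\mathcal W$-position. This follows by induction on $P$. Both grammars enter function positions and bodies of substitutions. Neither enters abstractions or arguments of applications. Finally, $\mathcal W$ enters the box in $[x/!\lceil s\rceil]$ exactly when $x$ is in evaluation position in the body.

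The $\mathsf{req}$ of an application is in a $\mathcal W$-position exactly when the application is. So the step correspondence above restricts to evaluation steps in both directions. ∎

**One access constructor suffices for name, value, need and Bang.** In the name, value and Bang translations of [BB], every box has the form $!u$ or $!\bullet p$, and reduction preserves this property. On such terms $\mathsf{ls}$ always has $L_1$ empty, so replacing $\bullet$ by $\star$ is an isomorphism of reduction graphs. Hence these four calculi all embed in the $\star$-only fragment. That fragment has the syntax and typing of $\lambda^{!\bullet}$ and differs from it in one rule.

## 6. Impossibility: Theorem A

In this section the target is the original $\lambda^{!\bullet}$. The idea is that an erasable binding can contribute only boundedly many outer substitutions. A call-by-need binding is erasable, yet it can release arbitrarily many.

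### 6.1 Two lemmas on lists

The *leaves* of $t[u/s]$ are the leaves of $t$ together with those of $s$. Any other term is its own only leaf. Let $\ell(t)$ be the number of leaves minus one. The leaves of a list $K$ are those of its arguments, and $\ell(K)$ is their number. Thus $\ell(MK)=\ell(M)+\ell(K)$ and $|K|\le\ell(K)$.

A list is *erasable* if all its leaves are boxes. A list $K$ *vanishes* if $\omega K\to^*\omega$ for a fresh variable $\omega$. Write $K\succ H$ if $H$ is erasable and, for every $M$, $MK\to^*MH$ without $\mathsf{gc}$ steps. The relation $\succ$ is compatible with concatenation.

**Lemma 4.** If $K$ vanishes, then $K\succ H$ for some $H$.

*Proof.* Every reduct of $\omega K$ has the form $\omega K'$. By postponement, $\omega K\to^*\omega H\to_{\mathsf{gc}}^*\omega$, with no $\mathsf{gc}$ step in the first part. A $\mathsf{gc}$ step either deletes a leaf that is a box, or acts inside a leaf and keeps its outer constructor. So $H$ is erasable. The steps of the first part neither involve $\omega$ nor require a variable to be unused, so they can be replayed with any $M$. ∎

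A context $D$ is *independent* of $K$ if $K$ binds no variable of $D$ and $D$ binds no free variable of $K$.

**Lemma 5.** A reduction $MK\to^*P$ determines a decomposition $P=M'K'$ with two properties.

(a) $D\langle M\rangle K\to^*D\langle M'\rangle K'$ for every $D$ independent of $K$, and $D$ is independent of $K'$.

(b) If $K\succ H$, then $|K'|\le\ell(H)$.

*Proof.* A step from $MK$ is inside $M$, inside an argument of $K$, or an $\mathsf{ls}$ or $\mathsf{gc}$ step at a substitution of $K$. In the last case, count the list $L$ released by the rule as part of the new $K$. This defines the decomposition step by step. Each step remains valid when $D$ is inserted, and independence persists. This proves (a).

For (b), take $D={!\square}$ and $Q=(!M)K$. Then $Q\to^*(!M')K'$. Since $\mathsf{gc}$ does not increase $\ell$, postponement gives a $\mathsf{gc}$-free reduct $Q_1$ of $Q$ with $|K'|\le\ell(Q_1)$. Another $\mathsf{gc}$-free reduct is $Q_2=(!M)H$, all of whose leaves are boxes.

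To compare them, attach a permanent counter to each substitution. Define
$$\widehat{t[u/s]}=\hat t\,[c/\omega][u/\hat s],$$
with $c$ fresh and $\omega$ a fixed fresh variable, and let the hat commute with the other constructors. Since $\widehat{tL}=\hat t\hat L$, the hat maps $\mathsf{db}$, $\mathsf{req}$ and $\mathsf{ls}$ steps to steps of the same kind.

Let $\#t$ be the number of leaves of $t$ equal to $\omega$, so that $\#\hat Q_i=\ell(Q_i)$. No step decreases $\#$, because such a leaf is never rewritten, substituted for, or collected. If all leaves are boxes or $\omega$, this remains true under reduction and $\#$ stays constant.

By confluence, $\hat Q_1$ and $\hat Q_2$ have a common reduct $Z$. Therefore
$$|K'|\le\ell(Q_1)=\#\hat Q_1\le\#Z=\#\hat Q_2=\ell(H).\qquad\blacksquare$$

### 6.2 Proof of A(1)

For a source list $L$, let $K_L$ be the concatenation of the corresponding lists $K_{x,s}$. Then $T(tL)=T(t)K_L$ and $|K_L|\ge|L|$. Considering $T(x[x/s])$ shows that $\mathrm{fv}(K_{x,s})\subseteq\mathrm{fv}(s)$.

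**Every $K_{x,s}$ vanishes.** Take $k>\ell(T(y))$ and fresh $x_1,\dots,x_k$. Soundness gives
$$T(y)K_{x_1,s}\cdots K_{x_k,s}\to^*T(y).$$
No one of these lists binds a variable of $T(y)$ or of another list. So each step affects only the descendant of $T(y)$ or the descendant of a single list. Since $k>\ell(T(y))$, some list ends up empty, and its own steps show that it vanishes.

By Lemma 4, choose $H_s$ with $K_{x,s}\succ H_s$, and put $m(s)=\ell(H_s)$.

**The test term.** Let $e,z,g$ be free variables, $I=\lambda w.w$, and $v=\lambda w.y$. Define, in this order,
$$m=m(f\,z),\qquad F=\lambda w.(I[d_1/z]\cdots[d_m/z]),\qquad k=m(v[y/e\,z])+m(F),$$
$$b=g\,y'\,x\,x_1\cdots x_k,\qquad L=[x/v[y/e\,z]]\,[x_1/f\,z]\cdots[x_k/f\,z]\,[f/F].$$
Let $b_0=g\,y'\,v\,I\cdots I$, with $k$ copies of $I$, and let $n_0=b_0[y/e\,z]$.

In $bL$, substitute $F$ for $f$ and contract the $k$ calls. Then substitute for $x,x_1,\dots,x_k$, and collect the bindings of $f$, $x$ and the $x_i$. Each call releases $m+1$ unused bindings. So
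$$bL\to^*n_0G,\qquad|G|=k(m+1),$$
where $G$ consists of unused bindings with argument $z$.

By soundness, $T(b)K_L\to^*T(n_0)K_G$. Let $M'K'$ be the decomposition given by Lemma 5. Then
$$|K'|\le m(v[y/e\,z])+km+m(F)=k(m+1)\le|K_G| .$$
Hence $K_G=K''K'$ and $M'=T(n_0)K''$. In other words, the translation of the binding $[y/e\,z]$ has been produced inside the body.

The list $K_G$ vanishes and binds no variable of $T(n_0)$. So we can continue the reduction to $T(n_0)$ without touching that subterm. The final decomposition then has body $T(n_0)$ and an empty list. By Lemma 5(a),
$$D\langle T(b)\rangle K_L\to^*D\langle T(n_0)\rangle\qquad\text{for every }D\text{ independent of }K_L.\tag{2}$$

Take $D=\square K_{y',e\,z}$. Then (2) says that $T(t)\to^*T(n)$, where
$$t=b[y'/e\,z]L,\qquad n=b_0[y/e\,z][y'/e\,z].$$
The term $n$ is normal, whereas the normal form of $t$ is the different term $b_0[y'/e\,z][y/e\,z]$. By confluence of the source, $t$ and $n$ are not convertible. ∎

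The failure goes beyond the order of bindings. Suppose also that $T(\lambda y'.t)=D\langle T(t)\rangle$ for a fixed context $D$ capturing only $y'$. Then (2) gives $T((\lambda y'.b)L)\to^*T(\lambda y'.(b_0[y/e\,z]))$, while the source normal form is $(\lambda y'.b_0)[y/e\,z]$. The shared computation $e\,z$ has been moved under an abstraction.

### 6.3 Proof of A(2)

By A(1), it suffices to show that a compositional, sound, normal-form-preserving $T$ is let-preserving.

Put $D=E_x\langle\square,T(e\,z)\rangle$ and $Q=T(y)$. Soundness gives $D\langle Q\rangle\to^*Q$. Consider the following property of a context $C$:

$(*)$ Every redex of $C\langle Q\rangle$ is a $\mathsf{gc}$-redex whose body contains the hole of $C$.

The term $D\langle T(x)\rangle=T(x[x/e\,z])$ is normal. Passing to $D\langle Q\rangle$ only replaces some bound occurrences of $x$ by the free variable $y$. So $D$ satisfies $(*)$.

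Under $(*)$, a step changes the context from $C_1\langle C_2[u/(!r)L]\rangle$ to $C_1\langle C_2L\rangle$. Redex patterns ignore the lists around the constructors they inspect, and no variable gains an occurrence. So the only possible new redexes are $\mathsf{gc}$-redexes whose variable occurred in the erased box $!r$. Such a substitution either belongs to $L$ or has the contracted redex in its body. Either way its body now contains the hole, so $(*)$ is preserved.

The reduction to $Q$ therefore turns $D$ into $\square$ by such steps. If $C_1\langle C_2L\rangle$ is a hole followed by a list, so is $C_1\langle C_2[u/(!r)L]\rangle$. Going backwards, $D$ is a hole followed by a list. Thus the path to the first hole of $E_x$ passes only through bodies of substitutions. It follows that $E_x\langle\square,T(s)\rangle=\square K_{x,s}$ for a list $K_{x,s}$, for every $s$. ∎

### 6.4 Proof of A(3)

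Call an erasable list *stuck* if none of its leaves $!r$ has $r$ reducing to a term of the form $(\bullet p)L$. Write $\mathrm{nf}$ for normal forms.

**Lemma 6.** Let $H$ be erasable.

(a) If $H$ binds no free variable of $M$, then $MH\to^*M$.

(b) There are a substitution $\sigma$ with domain in $\mathrm{dom}\,H$ and a stuck list $H^\circ$, with $\ell(H^\circ)\le\ell(H)$, such that $MH\to^*(M\sigma)H^\circ$ for every $M$.

(c) If $H$ is stuck and $MH$ has a normal form, that normal form is $\mathrm{nf}(M)H'$ with $\ell(H')\le\ell(H)$. The list $H'$ retains every binder of $H$ that is free in $\mathrm{nf}(M)$.

*Proof.* For (a), collect the innermost binding and induct on $\ell(H)$.

For (b), induct on $\ell(H)$. If $H$ is not stuck, reduce the content of some leaf to $q=(\bullet p)L$. Substitute $q$ for every occurrence of the variable bound to that leaf, and collect the binding. The list remains erasable and has one leaf fewer. The effect on $M$ is a substitution that does not depend on $M$.

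For (c), no $\mathsf{ls}$ step ever fires at a binding of a stuck list. Every step is inside $M$, is inside a leaf, or collects an unused binding, and the list remains stuck. ∎

Suppose the equivalence in A(3) holds. Let $Q=\mathrm{nf}(T(y))$. By confluence, $QK_{x,s}\to^*Q$. Since $Q$ is normal and $K_{x,s}$ binds none of its variables, $K_{x,s}$ vanishes. Define $H_s$ and $m(s)$ as before, and put
$$m=m(f\,z),\qquad j=m+1,\qquad v=\lambda w.\,h\,y_1\cdots y_j,\qquad L=[y_1/e\,z]\cdots[y_j/e\,z],\qquad F=\lambda w'.(vL).$$
For $k\ge2$, consider the following terms, in which $g$ has $k$ arguments:
$$t_{\rm sh}=(g\,x\cdots x)[x/f\,z][f/F],\qquad t_{\rm sep}=(g\,x_1\cdots x_k)[x_1/f\,z]\cdots[x_k/f\,z][f/F].$$
Their normal forms are
$$n_{\rm sh}=(g\,v\cdots v)L,\qquad n_{\rm sep}=(g\,v^1\cdots v^k)L^1\cdots L^k,$$
where the $v^iL^i$ are renamed copies of $vL$. Let $\delta(t)=\ell(\mathrm{nf}(T(t)))$. This number is invariant under source conversion.

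**Upper bound.** In $T(t_{\rm sh})$ and $T(t_{\rm sep})$, reduce the translated bindings to their erasable lists. Apply Lemma 6(b) to $H_F$. The resulting substitution $\tau$ affects only the copies of $H_{f\,z}$. Then apply Lemma 6(b) to $H_{f\,z}\tau$, once for $t_{\rm sh}$ and in $k$ renamed copies for $t_{\rm sep}$. Since $T$ commutes with renamings,
$$T(t_{\rm sep})\to^*MH,\qquad T(t_{\rm sh})\to^*(M\rho)H'.$$
Here $H$ and $H'$ are stuck, $\ell(H)\le km+m(F)$, and the renaming $\rho$ identifies the names of the $k$ copies.

Renaming free variables neither creates nor destroys redexes, and it preserves $\ell$. So Lemma 6(c) gives
$$\delta(t_{\rm sep})\le\ell(\mathrm{nf}(M))+km+m(F)\le\delta(t_{\rm sh})+km+m(F).\tag{3}$$

**Lower bound.** In the same way, $T(n_{\rm sep})\to^*R\,J_1\cdots J_{kj}$, where $R$ is normal and the $J_p$ are renamed copies of $H^\circ_{e\,z}$. Likewise, $T(n_{\rm sh})$ reduces to a renaming of $R$ followed by $j$ such copies. With $c=\ell(H^\circ_{e\,z})$, this gives $\delta(n_{\rm sh})\le\ell(R)+jc$.

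Every $J_p$ binds a free variable of $R$. Suppose some $J_p$ does not, and choose $q\ne p$. Form $n'$ from $n_{\rm sep}$ by renaming the variable of the $p$-th binding to that of the $q$-th in the body, and deleting the $p$-th binding. The corresponding target renaming leaves $R$ unchanged, so $T(n')$ reduces to $R$ followed by the $J_i$ with $i\ne p$. By Lemma 6(a), so does $T(n_{\rm sep})$. Hence $n'\leftrightarrow^*n_{\rm sep}$, which is impossible because they are distinct normal forms.

Lemma 6(c) now gives $\delta(n_{\rm sep})\ge\ell(R)+kj$. Combining the bounds with (3),
$$kj-jc\le km+m(F),\qquad\text{that is,}\qquad k\le jc+m(F).$$
The right side does not depend on $k$, which is a contradiction for large $k$. ∎

## 7. Scope

Lemma 5(b) identifies the obstruction in $\lambda^{!\bullet}$: a list of boxes cannot grow. Rule $\mathsf{ls}_\star$ lets it grow, but only by further boxes, which is what confluence needs in Lemma 2(b).

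Theorem A depends on its structural hypotheses. It does not exclude arbitrary codings of terms, or continuation-passing translations that are neither let-preserving nor normal-form-preserving. Theorem B leaves the call-by-value embedding as in [BB], complete for reduction only up to inverse garbage collection.

## References

- [ABM] B. Accattoli, P. Barenbaum, D. Mazza. Distilling abstract machines. ICFP 2014.
- [Acz] P. Aczel. A general Church–Rosser theorem. Manuscript, University of Manchester, 1978.
- [AFMOW] Z. Ariola, M. Felleisen, J. Maraist, M. Odersky, P. Wadler. A call-by-need lambda calculus. POPL 1995.
- [AL] B. Accattoli, A. Lancelot. Mirroring call-by-need, or values acting silly. Logical Methods in Computer Science 22(3), 2026. arXiv:2402.12078.
- [BB] P. Barenbaum, E. Bonelli. Sharing and linear logic with restricted access (extended version). arXiv:2501.16576, 2025.
- [Gan] R. O. Gandy. Proofs of strong normalization. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*, 1980.
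- [Mar] J. Maraist. Separating weakening and contraction in a linear lambda calculus. Technical Report 25/96, University of Karlsruhe, 1996.
- [MM] D. McDermott, A. Mycroft. Extended call-by-push-value: reasoning about effectful programs and evaluation order. ESOP 2019.
- [MOTW] J. Maraist, M. Odersky, D. N. Turner, P. Wadler. Call-by-name, call-by-value, call-by-need and the linear lambda calculus. Theoretical Computer Science 228 (1999), 175–210.
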